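\documentclass[12pt]{article}

\usepackage{amsthm,amsmath,amssymb}

\newcommand{\F}{\mathbb{F}}
\newcommand{\dS}{\mathbb{S}}
\newcommand{\dT}{\mathbb{T}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\gauss}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{conj}{Conjecture}

\begin{document}

\title{\bf Nearly Complete Parallelisms\\ of Finite Projective Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
A $k$-spread of $\F_q^n$ is a set of $k$-dimensional subspaces which covers
every nonzero vector once, and a parallelism is a partition of all the
$k$-dimensional subspaces into spreads. For $k\geq 3$ it is a long-standing
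problem to decide how many pairwise disjoint spreads there can be. The best
general lower bound has been a fraction of about $q^{k-n}$ of the size of a
parallelism. We raise this fraction to $1-O(1/q)$, for every $k$ and every
multiple $n$ of $k$. Thus the maximum is determined asymptotically as $q$
grows. For $n=2k$ it is determined within a factor of $3.5$, for all $q$ and
$k$. The spreads are explicit. All but one of them form a single orbit of a
group built from multiplications and Frobenius maps in $\F_{q^k}$. For $n=2k$,
$q>2$, and infinitely many $k$, a second family raises the fraction to
$1-O(1/q^2)$. We do not obtain a complete parallelism with $k\geq 3$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $\cG_q(n,k)$ denote the Grassmannian of $k$-dimensional subspaces of
$\F_q^n$. A \emph{spread} in $\cG_q(n,k)$ is a subset in which every nonzero
vector of $\F_q^n$ lies in exactly one member. Spreads exist precisely when $k$
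divides $n$. Two spreads are \emph{disjoint} if they have no member in common.
Families of disjoint spreads have been studied in finite geometry for more than
fifty years~\cite{Joh10}, and they are an ingredient in constructions of
subspace codes~\cite{EtSi13}.

Let $P_q(n,k)$ be the largest number of pairwise disjoint spreads in
$\cG_q(n,k)$. By considering the subspaces through one nonzero vector we see
that
\begin{equation}
\label{eq:upper}
P_q(n,k)\leq \gauss{n-1}{k-1}
=\prod_{i=1}^{k-1}\frac{q^{n-k+i}-1}{q^i-1}~.
\end{equation}
Equality means that $\cG_q(n,k)$ can be partitioned into spreads. Such a
partition is a \emph{parallelism}, the $q$-analog of a Baranyai partition. For
$k=2$, parallelisms were constructed for $n=4$~\cite{Beu74,Den72}, for $n$ a
power of two~\cite{Beu74}, for $q=2$~\cite{Bak76}, and for
$q\in\{3,4,8,16\}$~\cite{XuFe23}. For $3\leq k<n$ the only published examples
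of which we are aware are in $\cG_2(6,3)$~\cite{Sar02}. This led to the problem
of estimating $P_q(n,k)$. Etzion~\cite{Etz15} proved that there are always two
disjoint spreads if $2\leq k<n$, and that there are $2^k-1$ of them if $q=2$.
Zhang and Zhou~\cite{ZhZh20} used independent sets in Cayley graphs to obtain
\begin{equation}
\label{eq:ZZ}
P_q(n,k)\geq \frac{q^k-1}{q^n-1}\gauss{n-1}{k-1}~.
\end{equation}
The bounds (\ref{eq:upper}) and (\ref{eq:ZZ}) differ by a factor larger than
$q^{n-k}$.

Our main result is that (\ref{eq:upper}) is asymptotically tight. We prove that
if $n=mk$, with $m,k\geq 2$ and $q^k>4$, then
$$
P_q(n,k)\geq (q^k-1)^{m-1}\,q^{(k-2)(n-k)}+1~,
$$
and consequently
$$
P_q(n,k)>\Bigl(1-\frac{1}{q-1}-\frac{m-2}{q^k}\Bigr)\gauss{n-1}{k-1}~.
$$
The construction has three classical ingredients. Cosets of a code with maximum
rank distance~\cite{Del78,Gab85} give many disjoint partial
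spreads~\cite{EtSi13}, but these partial spreads all leave the same subspace
uncovered. In the case $n=4$, Denniston~\cite{Den72} and
Beutelspacher~\cite{Beu74} removed a common member from a family of spreads by
switching reguli. For larger $k$ we use instead the net replacement of
Andr\'e~\cite{And54}. Finally, as in Johnson's parallelisms for $n=4$
(see~\cite{Joh10}), we take the orbit of one spread under a group of central
collineations, or a similar group. The new point is a choice of the group and
of the nets for which the subspaces created by the replacements are all
distinct.

Section~\ref{sec:maps} collects the linear mappings and the spreads that we
need. Section~\ref{sec:general} contains the construction for all $n$ and $k$.
In Section~\ref{sec:2k} we enlarge the family for $n=2k$. In
Section~\ref{sec:complete} we explain what is still missing for a parallelism,
and in Section~\ref{sec:related} we derive some related designs.
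Section~\ref{sec:conclude} closes with open problems.

\section{Linear Mappings and Spreads}
\label{sec:maps}

Let $q$ be a power of the prime $p$, let $k\geq 2$, and let $F=\F_{q^k}$. We
write $\Tr$ and $\N$ for the trace and the norm from $F$ to $\F_q$, and we set
$$
\theta=\frac{q^k-1}{q-1}~.
$$
The words linear, subspace, hyperplane and dimension always refer to the
field~$\F_q$.

Let $\cL$ be the set of linear mappings from $F$ to $F$. Each $X\in\cL$ has a
unique expression
$$
X(x)=X_0x+X_1x^q+\cdots+X_{k-1}x^{q^{k-1}},\qquad X_i\in F,
$$
and a numerical subscript on a mapping will denote the corresponding
coefficient. Note that the coefficient of $x^q$ in $X(x)^q$ is $X_0^q$. The
linear functionals on $F$ are the mappings $\Tr(wx)$, $w\in F$. For these facts
and for the second lemma below see~\cite{LiNi97}.

\begin{lemma}
\label{lem:vanish}
If $X\in\cL$ vanishes on a hyperplane of $F$ and $X_1=0$, then $X=0$.
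\end{lemma}
\begin{proof}
Let the hyperplane be the kernel of $\Tr(wx)$, where $w\neq 0$. Then
$X(x)=b\,\Tr(wx)$ for some $b\in F$, and $X_1=bw^q$. Hence $b=0$.
\end{proof}

\begin{lemma}
\label{lem:hilbert}
Let $\tau=q^j$, where $\gcd(j,k)=1$. The homomorphism $a\mapsto a^{\tau-1}$ of
$F^*$ has kernel $\F_q^*$, and its image is the group of elements of norm~$1$.
\end{lemma}

For $a\in F^*$ we define the mapping
$$
\Psi_a(y)=(y/a)^q-y/a~.
$$
Its kernel is $a\F_q$, and all its values have trace zero. We also define
$$
\cA=\{A\in\cL~:~A_0=A_1=0\}~.
$$
This set has $q^{k(k-2)}$ elements, and it is closed under addition and under
multiplication by elements of $F$. For $k\geq 3$ it is a Delsarte--Gabidulin
code with minimum rank distance three.

\begin{lemma}
\label{lem:A}
Let $A\in\cA$ and $a\in F^*$. If $\Psi_a(A(x))=0$ for all $x$ in a hyperplane of
$F$, then $A=0$.
\end{lemma}
\begin{proof}
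The coefficient of $x^q$ in $\Psi_a(A(x))$ is $(A_0/a)^q-A_1/a=0$. By
Lemma~\ref{lem:vanish} this mapping is zero, so the image of $A$ lies in
$a\F_q$. Hence $A$ vanishes on a hyperplane, and Lemma~\ref{lem:vanish} applies
again.
\end{proof}

We now describe Andr\'e spreads~\cite{And54} in the coordinates which suit our
purpose. The \emph{graph} of a linear mapping $X$ defined on $F$ is the
$k$-dimensional subspace $\Gamma(X)=\{(x,X(x)):x\in F\}$. Let
$$
Z=\{z\in F~:~\N(z)\neq\N(z-1)\}~,
$$
and note that $0\in Z$. Let $\tau=q^j$ with $\gcd(j,k)=1$, and let $B,C\in\cL$
be such that $B-C$ is invertible. For $a\in F^*$ let
$$
U_a^\tau(B,C)=\Bigl\{(x,y)\in F^2~:~
\Bigl(\frac{y-B(x)}{a}\Bigr)^{\tau}=\frac{y-C(x)}{a}\Bigr\}~.
$$
This subspace depends only on the coset $a\F_q^*$. Finally, let
$$
\dS^\tau(B,C)=\bigl\{\Gamma\bigl(C+z(B-C)\bigr):z\in Z\bigr\}\cup
\bigl\{U_a^\tau(B,C):a\in F^*\bigr\}~.
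$$

\begin{lemma}
\label{lem:andre}
The set $\dS^\tau(B,C)$ is a spread of $k$-dimensional subspaces of $F^2$. The
member $U_a^\tau(B,C)$ meets $\{0\}\times F$ in $\{0\}\times a\F_q$, and its
projection on the first coordinate is the hyperplane
$$
\bigl\{x\in F~:~\Tr\bigl((B(x)-C(x))/a\bigr)=0\bigr\}~.
$$
\end{lemma}
\begin{proof}
Put $s=y-C(x)$ and $t=y-B(x)$. Since $s-t=(B-C)(x)$, the mapping
$(x,y)\mapsto(s,t)$ is a linear bijection of $F^2$. In the new coordinates
$\Gamma(C+z(B-C))$ has the equation $s=z(s-t)$, and $U_a^\tau(B,C)$ has the
equation $(t/a)^\tau=s/a$. In particular the latter has dimension~$k$.

Let $(s,t)\neq(0,0)$. If $s=t$, this vector lies in none of the graphs. If
$s\neq t$, it satisfies $s=z(s-t)$ only for $z=s/(s-t)$, and then
$z-1=t/(s-t)$. Hence it lies in one graph with $z\in Z$ if $\N(s)\neq\N(t)$,
and in none otherwise. The equation $(t/a)^\tau=s/a$ implies $\N(s)=\N(t)$.
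Conversely, if $\N(s)=\N(t)$, then $s$ and $t$ are nonzero, and by
Lemma~\ref{lem:hilbert} exactly one coset $a\F_q^*$ satisfies
$a^{\tau-1}=t^\tau/s$. Thus we have a spread.

For $x=0$ the equation of $U_a^\tau(B,C)$ reads $(y/a)^\tau=y/a$, that is,
$y\in a\F_q$. Therefore the projection has dimension $k-1$. On
$U_a^\tau(B,C)$ we have
\begin{equation}
\label{eq:diff}
\frac{B(x)-C(x)}{a}=(t/a)^\tau-t/a~,
\end{equation}
which has trace zero. The functional $\Tr((B(x)-C(x))/a)$ is nonzero because
$B-C$ is invertible, so the projection is its kernel.
\end{proof}

\section{Disjoint Spreads in $\cG_q(n,k)$}
\label{sec:general}

In this section $n=mk$, $m\geq 2$, and $q^k>4$. (For $q=k=2$ parallelisms
exist~\cite{Bak76}.) We put $r=m-1$, identify $\F_q^n$ with $V=F\times F^r$, and
let $H=\{0\}\times F^r$. The all-one vector of $F^r$ is denoted by $\one$.

\begin{lemma}
\label{lem:D}
There is an invertible $D\in\cL$ with $D_0\neq 0$ and $D_1\neq 0$.
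\end{lemma}
\begin{proof}
Since $q^k>q^{k-1}+2$, there is an element $b\in F\setminus\{0,-1\}$ with
$\Tr(b)\neq-1$. Let $D(x)=x+b\,\Tr(x)$. Then $D_0=1+b$ and $D_1=b$. If $D(x)=0$,
then $\Tr(x)(1+\Tr(b))=0$, so $\Tr(x)=0$ and $x=0$.
\end{proof}

Fix any $D$ with the properties in Lemma~\ref{lem:D}, and define
$$
C(x)=-D_0x~,\qquad B=C+D~.
$$
The purpose of this choice is that
\begin{equation}
\label{eq:zero}
B_0=0\qquad\text{and}\qquad C_1=0~.
\end{equation}

Let $\cV$ be the set of nonzero vectors of $F^r$ whose first nonzero entry
is~$1$. The position of this entry is the \emph{leading position}. For
$v\in\cV$ define an injective linear mapping $\varphi_v:F^2\to V$ by
$$
\varphi_v(x,y)=\bigl(x,\;C(x)\one+(y-C(x))v\bigr)~.
$$
If $j$ is the leading position of $v$, then the $j$th entry of the second
component is~$y$. The \emph{base spread} is
$$
\dS=\bigcup_{v\in\cV}\varphi_v\bigl(\dS^q(B,C)\bigr)~.
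$$

\begin{lemma}
\label{lem:base}
The set $\dS$ is a spread in $\cG_q(n,k)$. Each of its members is either a graph
$\Gamma(C\one+Dw)$, where $w\in F^r$, or a subspace
$U_{v,a}=\varphi_v(U_a^q(B,C))$. The graphs meet $H$ trivially, and $U_{v,a}$
meets $H$ in $\{0\}\times\F_q\,av$.
\end{lemma}
\begin{proof}
Every $\varphi_v$ maps the member $\Gamma(C)$ of $\dS^q(B,C)$ onto
$\Gamma(C\one)$. A vector $(x,\mathbf y)\in V$ outside $\Gamma(C\one)$ lies in
the image of exactly one $\varphi_v$, the one for which $\mathbf y-C(x)\one$ is
an $F$-multiple of $v$. The claims now follow from Lemma~\ref{lem:andre}, since
$\varphi_v$ maps $\Gamma(C+zD)$ onto $\Gamma(C\one+Dw)$ with $w=zv$.
\end{proof}

Let $G$ be the set of all mappings of $V$ of the form
\begin{equation}
\label{eq:group}
g(x,y_1,\ldots,y_r)=
\bigl(x,\;u_1y_1+A^{(1)}(x),\;\ldots,\;u_ry_r+A^{(r)}(x)\bigr)~,
\end{equation}
where $u_i\in F^*$ and $A^{(i)}\in\cA$. It is a group of linear bijections which
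preserve $H$, and
$$
|G|=(q^k-1)^r\,q^{(k-2)(n-k)}~.
$$

\begin{lemma}
\label{lem:free}
If $g\in G$ maps a member of $\dS$ onto a member of $\dS$, then $g$ is the
identity.
\end{lemma}
\begin{proof}
Let $g$ be as in (\ref{eq:group}). Since $g$ preserves $H$, the two members are
of the same kind in Lemma~\ref{lem:base}.

Assume first that $g$ maps $\Gamma(C\one+Dw)$ onto $\Gamma(C\one+Dw')$. Then for
each $i$,
$$
u_i(C+w_iD)+A^{(i)}=C+w_i'D~.
$$
Comparing the coefficients of $x$ and of $x^q$, and dividing by $D_0$ and $D_1$,
we obtain $u_i(w_i-1)=w_i'-1$ and $u_iw_i=w_i'$. Hence $u_i=1$ and $w_i=w_i'$,
and then $A^{(i)}=0$.

Assume now that $g$ maps $U_{v,a}$ onto $U_{v',a'}$. Let $j$ be the leading
position of $v$, and write $u=u_j$ and $A=A^{(j)}$. The intersections with $H$
show that $v'$ has the same leading position, that $v_i'=u_iv_i/u$ for all $i$,
and that $a'\in ua\F_q^*$. We may take $a'=ua$. Let $W$ be the projection of
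$U_a^q(B,C)$ on the first coordinate. It is a hyperplane of $F$.

Let $(x,y)\in U_a^q(B,C)$. Then $g(\varphi_v(x,y))=\varphi_{v'}(x,y')$ for some
$(x,y')\in U_{a'}^q(B,C)$, and position $j$ shows that $y'=uy+A(x)$. The
equations of $U_{a'}^q(B,C)$ and of $U_a^q(B,C)$ are therefore
\begin{align*}
\Bigl(\frac{y'-B(x)}{a'}\Bigr)^q&=\frac{y'-C(x)}{a'}~,\\
\Bigl(\frac{y'-A(x)-uB(x)}{a'}\Bigr)^q&=\frac{y'-A(x)-uC(x)}{a'}~.
\end{align*}
Put $B'=A+(u-1)B$ and $C'=A+(u-1)C$. Subtracting the two equations, we find that
the mapping
$$
R(x)=\bigl(B'(x)/a'\bigr)^q-C'(x)/a'
$$
vanishes on $W$. By (\ref{eq:zero}) and the definition of $\cA$ we have
$B'_0=C'_1=0$, and hence $R_1=0$. Lemma~\ref{lem:vanish} gives $R=0$. Taking
traces,
$$
0=\Tr\bigl((B'(x)-C'(x))/a'\bigr)=\Tr\bigl((u-1)D(x)/a'\bigr)
\qquad\text{for all }x\in F~.
$$
As $D$ is invertible, $u=1$. Now $R(x)=\Psi_{a'}(A(x))$, so $A=0$ by
Lemma~\ref{lem:A}.

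It remains to consider a position $i\neq j$. We now have $y'=y$ and
$v_i'=u_iv_i$. Thus position $i$ of the equality
$g(\varphi_v(x,y))=\varphi_{v'}(x,y)$ reads
$$
u_i\bigl(C(x)+(y-C(x))v_i\bigr)+A^{(i)}(x)=C(x)+(y-C(x))u_iv_i~.
$$
Hence $(u_i-1)C+A^{(i)}$ vanishes on $W$. Its coefficient of $x^q$ is zero, so it
is the zero mapping by Lemma~\ref{lem:vanish}. Its coefficient of $x$ is
$(1-u_i)D_0$. Therefore $u_i=1$ and $A^{(i)}=0$.
\end{proof}

\begin{theorem}
\label{thm:main}
If $n=mk$, where $m,k\geq 2$, and $q^k>4$, then
$$
P_q(n,k)\geq (q^k-1)^{m-1}\,q^{(k-2)(n-k)}+1~.
$$
\end{theorem}
\begin{proof}
If $g\dS$ and $g'\dS$ have a common member, then $g^{-1}g'$ maps a member of
$\dS$ onto a member of $\dS$, and $g=g'$ by Lemma~\ref{lem:free}. This gives
$|G|$ pairwise disjoint spreads.

One more spread consists of the graphs $\Gamma(Dw)$, $w\in F^r$, and the
subspaces $\{0\}\times Fv$, $v\in\cV$. The latter lie in $H$, and no member of
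$g\dS$ does. For a graph let $X\in\cL$ be the first entry of the mapping which
defines it. The value of $X_1/D_1-X_0/D_0$ is $0$ for $\Gamma(Dw)$, while for a
graph in $g\dS$ it is $u_1w_1-u_1(w_1-1)=u_1\neq 0$. So the additional spread is
disjoint from the others.
\end{proof}

\begin{cor}
\label{cor:ratio}
Under the conditions of Theorem~\ref{thm:main},
$$
\frac{P_q(n,k)}{\gauss{n-1}{k-1}}
>\bigl(1-q^{-k}\bigr)^{m-2}\prod_{i=1}^{k}\bigl(1-q^{-i}\bigr)
>1-\frac{1}{q-1}-\frac{m-2}{q^k}~.
$$
In particular, this ratio tends to $1$ as $q\to\infty$ for fixed $n$ and $k$.
For $n=2k$ it exceeds $0.288$ for all $q$ and $k$.
\end{cor}
\begin{proof}
We have $|G|=(1-q^{-k})^{m-1}q^{(k-1)(n-k)}$, and by (\ref{eq:upper}),
\begin{equation}
\label{eq:gauss}
\gauss{n-1}{k-1}<q^{(k-1)(n-k)}\prod_{i=1}^{k-1}\bigl(1-q^{-i}\bigr)^{-1}~.
\end{equation}
This gives the first inequality. The second follows from
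$\prod(1-x_i)\geq 1-\sum x_i$ for $0\leq x_i\leq 1$. Finally,
$\prod_{i\geq 1}(1-2^{-i})>0.288$.
\end{proof}

It follows that Theorem~\ref{thm:main} improves on (\ref{eq:ZZ}) by a factor of
more than $0.288\,(q^k-1)^{m-1}$. Table~\ref{tab:values} compares the bounds for
some small parameters.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c||r|r|r|}
\hline
$q$ & $n$ & $k$ & bound (\ref{eq:ZZ}) & Theorem~\ref{thm:main} &
bound (\ref{eq:upper})\\
\hline\hline
2 & 8 & 4 & 695 & 3841 & 11811\\ \hline
2 & 9 & 3 & 148 & 3137 & 10795\\ \hline
3 & 6 & 3 & 44 & 703 & 1210\\ \hline
4 & 6 & 3 & 90 & 4033 & 5797\\ \hline
5 & 6 & 3 & 162 & 15501 & 20306\\ \hline
\end{tabular}
\caption{Lower and upper bounds on $P_q(n,k)$}
\label{tab:values}
\end{table}

\section{More Spreads in $\cG_q(2k,k)$}
\label{sec:2k}

Let $n=2k$, so that $V=F^2$ and $H=\{0\}\times F$. Call a $k$-dimensional
subspace \emph{tangent} if it meets $H$ in dimension one. A tangent subspace is
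determined by its intersection $a\F_q$ with $H$, by its projection $W$ on the
first coordinate, and by a linear mapping from $W$ to $F/a\F_q$. Hence there are
$\theta^2q^{(k-1)^2}$ tangent subspaces. The spreads $g\dS$ contain $\theta$ of
them each, and together they miss a fraction $1/q$ of them. We will now place
the missing ones in spreads as well.

We call the pair $(q,k)$ \emph{suitable} if $q>2$, $k$ is even, and there is an
integer $h$ with
$$
1\leq h<k~,\qquad \gcd(h,k)=1~,\qquad h\equiv k/2 \pmod p~.
$$
For $q>2$ this holds with $h=1$ if $k\equiv 2\pmod{2p}$. If $p$ is odd, it also
holds for every even $k>4p$ which is not divisible by $p$: take $h=k/2-p$ if $4$
divides $k$, and $h=k/2-2p$ otherwise. In the rest of this section $(q,k)$ is
suitable, and $\tau=q^j$, where $jh\equiv 1\pmod k$.

Choose $c\in F^*$ with $\N(c)\neq 1$. By Lemma~\ref{lem:hilbert} the mapping
$D(x)=x^q-cx$ is invertible, and we use it in the construction of
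Section~\ref{sec:general}. Then $C(x)=cx$ and $B(x)=x^q$. The mapping
$(x,y)\mapsto(x,uy+A(x))$ takes $U_a^q(B,C)$ to $U_{ua}^q(uB+A,uC+A)$, so the
spreads $g\dS$ are
$$
\dS_{u,A}=\dS^q(uB+A,\;uC+A)~,\qquad u\in F^*,\ A\in\cA~.
$$

For $u\in F$ let
$$
Y^{(u)}(x)=ux^q-cu^qx~.
$$
The mapping $u\mapsto Y^{(u)}$ is linear. For $u\neq 0$ the mapping $Y^{(u)}$ is
invertible, because $\N(cu^{q-1})=\N(c)\neq 1$. Choose
$\kappa\in\F_{q^2}\subseteq F$ with $\kappa+\kappa^q=1$. Then
\begin{equation}
\label{eq:kappa}
\Tr(\kappa)=k/2=h\qquad\text{in }\F_p~.
\end{equation}
Let $T$ be a set of $\theta$ representatives for the cosets of $\F_q^*$ in
$F^*$. The second family of spreads is
$$
\dT_{u,A}=\dS^\tau\bigl(\kappa Y^{(u)}+A,\;(\kappa-1)Y^{(u)}+A\bigr)~,
\qquad u\in T,\ A\in\cA~.
$$
Every member of a spread in either family is a graph or a tangent subspace. We
treat the two kinds separately.

\begin{lemma}
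\label{lem:graphs}
A graph $\Gamma(X)$ in $\dT_{u,A}$ determines $u$ and $A$, and it belongs to no
spread of the first family. In both families every graph $\Gamma(X)$ satisfies
$(X_0,X_1)\neq(0,0)$.
\end{lemma}
\begin{proof}
A graph in $\dT_{u,A}$ has $X=\delta Y^{(u)}+A$, where $\delta=\kappa-1+z$ and
$z\in Z$. If $\delta=0$, then $z=\kappa^q$ and $z-1=-\kappa$. These have equal
norms since $k$ is even, contrary to $z\in Z$. Hence $\delta\neq 0$, and
$$
X_1=\delta u\neq 0~,\qquad X_0/X_1=-cu^{q-1}~.
$$
By Lemma~\ref{lem:hilbert} this determines $u\in T$, then $\delta$, and then $A$.
It also shows that $\N(X_0)=\N(-c)\N(X_1)$.

A graph in $\dS_{u',A'}$ has $X_0=-cu'(z-1)$ and $X_1=u'z$ with $z\in Z$. Hence
it satisfies $\N(X_0)\neq\N(-c)\N(X_1)$.
\end{proof}

Let $U$ be a tangent subspace with $U\cap H=\{0\}\times a\F_q$ and with
projection $W$. For $(x,y)\in U$ the value $\Psi_a(y)$ depends only on $x$, and
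so it defines a linear mapping from $W$ to $F$. This mapping has exactly one
extension $L_U\in\cL$ whose coefficient of $x^q$ is zero. Indeed, if $W$ is the
kernel of $\Tr(wx)$, we can correct any extension by an $F$-multiple of
$\Tr(wx)$, and uniqueness follows from Lemma~\ref{lem:vanish}. We call $U$
\emph{special} if $\Tr(L_U(x))=0$ for all $x\in F$. Replacing $a$ by another
element of $a\F_q^*$ multiplies $L_U$ by an element of $\F_q^*$, so this is a
property of $U$ alone.

\begin{lemma}
\label{lem:special}
No tangent subspace in $\dS_{u,A}$ is special, and every tangent subspace in
$\dT_{u,A}$ is special.
\end{lemma}
\begin{proof}
Let $U=U_a^q(B',C')$, where $B'=uB+A$ and $C'=uC+A$. On $U$ we have
$\Psi_a(y)=(B'(x)/a)^q-C'(x)/a$. Since $B'_0=C'_1=0$, the right-hand side is
$L_U(x)$. Its trace is $\Tr(uD(x)/a)$, which is not identically zero.

Now let $U=U_a^\tau(B',B'-Y)$, where $Y=Y^{(u)}$ and $B'=\kappa Y+A$. Put
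$f(x)=\Tr(Y(x)/a)$. By Lemma~\ref{lem:andre} the projection of $U$ is the kernel
of $f$. Let $(x,y)\in U$ and $e=(y-B'(x))/a$. By (\ref{eq:diff}) we have
$e^\tau-e=Y(x)/a$, and $e^q=e^{\tau^h}$ by the choice of $\tau$. Hence
$e^q-e=\sum_{i=0}^{h-1}(Y(x)/a)^{\tau^i}$. This means that $\Psi_a(y)=L(x)$ on
$U$, where
\begin{equation}
\label{eq:L}
L(x)=\Psi_a(B'(x))+\sum_{i=0}^{h-1}\bigl(Y(x)/a\bigr)^{\tau^i}~.
\end{equation}
In particular $\Tr(L(x))=h\,f(x)$ for all $x\in F$.

We compute $L_1$. The mapping $Y$ involves only $x$ and $x^q$, so the $i$th term
of the sum involves only $x^{q^{ji}}$ and $x^{q^{ji+1}}$. For $0\leq i<h$ we have
$ji\not\equiv 1\pmod k$, and $ji\equiv 0\pmod k$ only for $i=0$. Thus the sum
contributes $Y_1/a$, and
$$
L_1=\Bigl(\frac{\kappa Y_0}{a}\Bigr)^q-\frac{\kappa Y_1}{a}+\frac{Y_1}{a}
=\kappa^q\Bigl(\Bigl(\frac{Y_0}{a}\Bigr)^q+\frac{Y_1}{a}\Bigr)=\kappa^qf_1~.
$$
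Therefore $L_U=L-\kappa^qf$. By (\ref{eq:kappa}),
$\Tr(L_U(x))=(h-\Tr(\kappa))f(x)=0$ for all $x\in F$.
\end{proof}

\begin{lemma}
\label{lem:tangent}
A tangent subspace in $\dT_{u,A}$ determines $u$ and $A$.
\end{lemma}
\begin{proof}
Let $U$ be a tangent subspace in both $\dT_{u,A}$ and $\dT_{u',A'}$, with
$U\cap H=\{0\}\times a\F_q$ and with projection $W$. By Lemma~\ref{lem:andre},
$W$ is the kernel of $\Tr(Y^{(u)}(x)/a)$ and also of $\Tr(Y^{(u')}(x)/a)$. So
there is a $\lambda\in\F_q^*$ such that $\Tr(Y^{(u-\lambda u')}(x)/a)=0$ for all
$x$. Then $Y^{(u-\lambda u')}$ is not invertible, and $u=\lambda u'$. Since
$u,u'\in T$, we get $u=u'$.

The two mappings (\ref{eq:L}) which correspond to $A$ and to $A'$ agree on $W$.
Their difference is $\Psi_a((A-A')(x))$. Hence $A=A'$ by Lemma~\ref{lem:A}.
\end{proof}

\begin{theorem}
\label{thm:second}
If $(q,k)$ is suitable, then
$$
P_q(2k,k)\geq\frac{q^k-1}{q-1}\,q^{(k-1)^2}+1
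>\Bigl(1-\frac{1}{q(q-1)}\Bigr)\gauss{2k-1}{k-1}~.
$$
\end{theorem}
\begin{proof}
By Lemmas~\ref{lem:free}, \ref{lem:graphs}, \ref{lem:special}
and~\ref{lem:tangent}, the spreads of the two families are pairwise disjoint.
Their number is
$$
(q^k-1+\theta)\,q^{k(k-2)}=\theta\,q^{(k-1)^2}~.
$$
If $k>2$, then $H$ and the graphs of the mappings $zx^{q^2}$, $z\in F$, form a
spread. It is disjoint from the others by the last statement of
Lemma~\ref{lem:graphs}. If $k=2$, we have $q^2+q$ spreads, and each nonzero
vector lies in $q^2+q+1$ subspaces of $\cG_q(4,2)$. So the unused subspaces form
one more spread. Finally, (\ref{eq:gauss}) gives
$$
\frac{\theta\,q^{(k-1)^2}}{\gauss{2k-1}{k-1}}
>\prod_{i=2}^{k}\bigl(1-q^{-i}\bigr)>1-\frac{1}{q(q-1)}~.\qedhere
$$
\end{proof}

\section{Can the Families be Completed?}
\label{sec:complete}

For $k=2$ and $q>2$ the lower bound of Theorem~\ref{thm:second} is $q^2+q+1$.
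Thus the theorem contains the existence of parallelisms in $\cG_q(4,2)$, due to
Denniston~\cite{Den72} and Beutelspacher~\cite{Beu74}, and extends it to larger
$k$ as a partial parallelism.

For larger $k$ the theorem is the best possible for spreads of the kind that we
use. If every member of a spread meets $H$ in dimension at most one, then the
spread contains exactly $\theta$ tangent subspaces. Hence there are at most
$\theta\,q^{(k-1)^2}$ pairwise disjoint spreads with this property, and the two
families of Section~\ref{sec:2k} attain this number. We do not know whether the
arithmetic condition on $k$ is needed.

\begin{conj}
For every prime power $q$ and every $k\geq 2$,
$$
P_q(2k,k)\geq\frac{q^k-1}{q-1}\,q^{(k-1)^2}+1~.
$$
\end{conj}

A parallelism with $k\geq 3$ must also contain the subspaces which meet $H$ in a
dimension between $2$ and $k-1$. Our spreads contain none of these, and we have
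not been able to arrange them in further spreads.

\section{Related Designs}
\label{sec:related}

A $1$-$(n,k,\lambda)_q$ \emph{design} is a subset of $\cG_q(n,k)$ which covers
each nonzero vector exactly $\lambda$ times. It is \emph{resolvable} if it is a
union of disjoint spreads. Let $M$ denote the lower bound in
Theorem~\ref{thm:main}, or the one in Theorem~\ref{thm:second} when it applies.
Taking any $\lambda$ of the $M$ spreads, we obtain the following.

\begin{cor}
A resolvable $1$-$(n,k,\lambda)_q$ design exists for each $\lambda$ with
$1\leq\lambda\leq M$.
\end{cor}

A \emph{Steiner system} $S(2,w,v)$ is a family of $w$-subsets, called blocks, of
a $v$-set, such that any two points lie in exactly one block. The cosets of the
members of a spread in $\cG_q(n,k)$ form an $S(2,q^k,q^n)$ on $\F_q^n$, which is
an affine translation plane if $n=2k$~\cite{And54}. A coset determines its
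subspace, so disjoint spreads give systems with no block in common. Hence
Corollary~\ref{cor:ratio} has the following consequence.

\begin{cor}
Let $k\geq 2$ be a proper divisor of $n$. As $q\to\infty$, all but a fraction
$O(1/q)$ of the $k$-dimensional flats of the affine space $\F_q^n$ can be
partitioned into Steiner systems $S(2,q^k,q^n)$. For $n=2k$ these systems are
translation planes of order $q^k$.
\end{cor}

\section{Conclusion and Open Problems}
\label{sec:conclude}

We have shown that the counting bound on the number of pairwise disjoint spreads
in $\cG_q(n,k)$ is asymptotically tight over large fields, for all $k$ and all
multiples $n$ of $k$. For $n=2k$ it is tight up to an absolute constant over
every field. The proof needs only one base spread, chosen so that its members
lie in distinct regular orbits of a large group.

The main problem which remains is the existence of complete parallelisms with
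$k\geq 3$, and in particular in $\cG_q(6,3)$ for $q>2$. A smaller step would be
to decide whether $P_q(2k,k)/\gauss{2k-1}{k-1}$ tends to $1$ when $q$ is fixed
and $k$ grows. It would also be useful to remove the factor $(1-q^{-k})^{m-2}$
from Corollary~\ref{cor:ratio}, since it weakens the bound when $m$ is large
compared with~$q^k$.

\end{document}
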